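\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[total={150mm,225mm}]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{SA}{Standing Assumption}

\newcommand{\w}{\mathbin{\&}}
\newcommand{\lam}{\lambda}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\bv}{\bigvee}
\newcommand{\bw}{\bigwedge}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\sub}{{\rm sub}}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}
\title{A short proof of the comparison theorem for flat ideals in fuzzy orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai, Zhang and Zhang showed that a continuous t-norm is Archimedean if and only if all flat ideals are forward Cauchy, if and only if all flat ideals are irreducible. This note gives a short, self-contained proof, in which the intermediate value theorem replaces the structure theory of continuous t-norms.
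\end{abstract}
\end{frontmatter}

\section{Introduction}

Domain theory is built on directed lower sets. These can be described by means of nets, by the way they meet upper sets, or by the way they are covered by lower sets. When the order takes its values in a quantale, the three descriptions lead to different notions: forward Cauchy ideals \cite{Wagner97}, flat ideals \cite{SV2005} and irreducible ideals \cite{Zhang18}.

Lai, Zhang and Zhang \cite{LZZ} compared these notions. For the unit interval with a continuous t-norm, their Theorem 3.18 says that every flat ideal is forward Cauchy, or equivalently every flat ideal is irreducible, exactly when the t-norm is Archimedean. Their proof has three ingredients.
\begin{itemize}\setlength{\itemsep}{-2pt}
\item That flat ideals are forward Cauchy in the Archimedean case is quoted from Li, Lai and Zhang \cite{LLZ17}. There the classification of continuous Archimedean t-norms reduces the question to the product t-norm, which goes back to Vickers \cite{SV2005}, and the {\L}ukasiewicz t-norm.
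\item That forward Cauchy ideals are irreducible is deduced from descriptions of Yoneda limits in the quantale and in the ordered set of fuzzy lower sets.
\item The remaining implication uses a family of flat ideals in a divisible quantale.
\end{itemize}
A later treatment is in Zhang's notes \cite{Notes}. There flat ideals are called conically flat weights, and they are related to forward Cauchy ideals with the help of formal balls and a second notion of flatness.

The proof given here needs no classification of t-norms, no distinction between the product and the {\L}ukasiewicz case, no Yoneda limits and no second notion of flatness. The idea is as follows. For a fuzzy lower set $\phi$ of $A$ and a point $x$, the function $z\mapsto\phi(z)\w A(x,z)$ has maximum $\phi(x)$. To build a net generating $\phi$, one needs points at which two such functions are both close to their maxima. Flatness supplies these points when the two maxima are equal. So we make them equal by multiplying one function by a constant, and then cancel the constant by the Archimedean property.

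Section 2 fixes the definitions.

Section 3 proves the theorem. Remark \ref{history} records which of the ingredients come from earlier work.

Section 4, which is not needed for the theorem, applies the same argument to left continuous t-norms. In particular, it recovers the result of \cite{LZZ} that irreducible ideals and forward Cauchy ideals coincide for such t-norms.

\section{Preliminaries}

A \emph{t-norm} \cite{KMP00} is a commutative, associative and monotone binary operation $\&$ on $[0,1]$ with unit $1$. It is \emph{left continuous} if it distributes over arbitrary joins. In that case $p\ra q$ denotes the largest $t$ with $t\w p\leq q$. A continuous t-norm is \emph{Archimedean} if $0$ and $1$ are its only idempotents.

\begin{SA} In what follows, $\&$ is a left continuous t-norm and $\CQ=([0,1],\&)$. Continuity is assumed only where it is stated. \end{SA}

A \emph{$\CQ$-ordered set} is a set $A$ with a map $A(-,-):A\times A\lra[0,1]$ satisfying $A(x,x)=1$ and $A(y,z)\w A(x,y)\leq A(x,z)$. Maps $\phi,\psi:A\lra[0,1]$ are a \emph{fuzzy lower set} and a \emph{fuzzy upper set}, respectively, if
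\[\phi(y)\w A(x,y)\leq\phi(x),\qquad A(x,y)\w\psi(x)\leq\psi(y)\]
for all $x,y\in A$. We call $\phi$ \emph{inhabited} if $\bv_x\phi(x)=1$. For fuzzy lower sets $\phi,\lam$ and a fuzzy upper set $\psi$, put
\[\phi\otimes\psi=\bv_{z\in A}\phi(z)\w\psi(z),\qquad \sub_A(\phi,\lam)=\bw_{z\in A}\big(\phi(z)\ra\lam(z)\big).\]
Thus $\sub_A(\phi,\lam)$ is the largest $t$ with $t\w\phi\leq\lam$, and it equals $1$ exactly when $\phi\leq\lam$.

For $c\in[0,1]$ and $x\in A$, the map $c\w A(x,-)$ is a fuzzy upper set, and
\begin{equation}\label{eval}
\phi\otimes\big(c\w A(x,-)\big)=c\w\phi(x).
\end{equation}
Indeed, each term of the join on the left is at most $c\w\phi(x)$, with equality at $z=x$.

Nets are indexed by non-empty directed preordered sets. A net $\{x_i\}$ in $A$ is \emph{forward Cauchy} if $\bv_i\bw_{i\leq j\leq k}A(x_j,x_k)=1$.

\begin{defn}(\cite{LZZ}) A fuzzy lower set $\phi$ of $A$ is
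\begin{enumerate}[(1)]\setlength{\itemsep}{-2pt}
\item a \emph{forward Cauchy ideal} if $\phi=\bv_i\bw_{j\geq i}A(-,x_j)$ for some forward Cauchy net $\{x_i\}$;
\item a \emph{flat ideal} if it is inhabited and $\phi\otimes-$ preserves binary meets of fuzzy upper sets;
\item an \emph{irreducible ideal} if it is inhabited and $\sub_A(\phi,-)$ preserves binary joins of fuzzy lower sets.
\end{enumerate}
\end{defn}

\section{Flat ideals for continuous t-norms}

\begin{thm}\label{main} {\rm(\cite[Theorem 3.18]{LZZ})} For a continuous t-norm $\&$, the following conditions are equivalent:
\begin{enumerate}[\rm(1)]\setlength{\itemsep}{-2pt}
\item $\&$ is Archimedean.
\item In every $\CQ$-ordered set, all flat ideals are forward Cauchy.
\item In every $\CQ$-ordered set, all flat ideals are irreducible.
\end{enumerate}
\end{thm}

Two lemmas on nets come first. Both hold for every left continuous t-norm.

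\begin{lem}\label{net} An inhabited fuzzy lower set $\phi$ of $A$ is a forward Cauchy ideal if it satisfies:
\begin{enumerate}
\item[\rm(D)] whenever $0\leq r<\phi(x)$ and $0\leq s<\phi(y)$, there is some $z\in A$ with
\[r<\phi(z)\w A(x,z)\quad\text{and}\quad s<\phi(z)\w A(y,z).\]
\end{enumerate}
\end{lem}

\begin{proof}
Preorder the set $\{(x,r)\mid 0\leq r<\phi(x)\}$ by
\[(x,r)\leq(y,s)\iff r\leq s\w A(x,y).\]
By left continuity, the two inequalities in (D) remain true when $\phi(z)$ is replaced by a suitable $t<\phi(z)$. Then $(z,t)$ is above both $(x,r)$ and $(y,s)$, so the set is directed.

Write its elements as $i=(x_i,r_i)$. Since $\phi$ is inhabited, $\bv_ir_i=1$. For $i\leq j\leq k$ we have $r_i\leq r_j\leq A(x_j,x_k)$, so the net $\{x_i\}$ is forward Cauchy.

Fix $x\in A$ and let $a=\bv_i\bw_{j\geq i}A(x,x_j)$. If $r<\phi(x)$, then $A(x,x_j)\geq r$ for all $j\geq(x,r)$. Hence $a\geq\phi(x)$. On the other hand, for $j\geq i$,
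\[r_i\w A(x,x_j)\leq\phi(x_j)\w A(x,x_j)\leq\phi(x).\]
Hence $r_i\w a\leq\phi(x)$ for every $i$, and $a\leq\phi(x)$.
\end{proof}

\begin{lem}\label{limit} Forward Cauchy ideals are irreducible. \end{lem}

\begin{proof}
Let $\phi=\bv_i\bw_{j\geq i}A(-,x_j)$, where the numbers $e_i=\bw_{i\leq j\leq k}A(x_j,x_k)$ have join $1$. For $j\geq i$ we have $\phi(x_j)\geq\bw_{k\geq j}A(x_j,x_k)\geq e_i$. In particular, $\phi$ is inhabited.

Let $\lam$ be a fuzzy lower set and $\sigma=\sub_A(\phi,\lam)$. For $j\geq i$ we have $\sigma\w e_i\leq\sigma\w\phi(x_j)\leq\lam(x_j)$, so $\sigma\leq\liminf_j\lam(x_j)$. With $t=\limsup_j\lam(x_j)$, for all $i$ and $x$,
\[t\w\bw_{k\geq i}A(x,x_k)\leq\bv_{j\geq i}\lam(x_j)\w A(x,x_j)\leq\lam(x).\]
Hence $t\w\phi\leq\lam$, that is, $t\leq\sigma$. Therefore
\[\sub_A(\phi,\lam)=\lim_j\lam(x_j),\]
and limits of real nets commute with binary maxima.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
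$(1)\Rightarrow(2)$ By Lemma \ref{net}, it is enough to verify (D) for a flat ideal $\phi$.

\textbf{Step 1}. If $q>0$ and $u<1$, then $q\w u<q$.

The set $\{v\mid q\w v=q\}$ contains $1$, is closed in $[0,1]$, and is stable under $\&$. So it has a least element, and this element is idempotent. It is not $0$, because $q>0$. Hence it is $1$.

\textbf{Step 2}. $\phi$ satisfies (D).

Let $r<p=\phi(x)$ and $s<q=\phi(y)$. By symmetry, assume $q\leq p$. The intermediate value theorem gives $c\leq1$ and $u<1$ with
\[q=p\w c,\qquad r=p\w u.\]
Then $c\w r=q\w u<q$ by Step 1. By flatness and \eqref{eval},
\[\phi\otimes\Big(\big(c\w A(x,-)\big)\wedge A(y,-)\Big)=(c\w p)\wedge q=q>(c\w r)\vee s.\]
So some $z\in A$ satisfies
\[c\w\phi(z)\w A(x,z)>c\w r\quad\text{and}\quad\phi(z)\w A(y,z)>s.\]
As $\&$ is monotone, the first inequality forces $\phi(z)\w A(x,z)>r$. This is (D).

$(2)\Rightarrow(3)$ Apply Lemma \ref{limit}.

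$(3)\Rightarrow(1)$ Suppose that $b\in(0,1)$ is idempotent. Then $b\w t=b\wedge t$ for all $t$. Indeed, if $t\geq b$ then $b=b\w b\leq b\w t\leq b$; and if $t\leq b$ then $t=b\w u$ for some $u$, so $b\w t=t$.

Let $A=\{x,y\}$ be the two-element chain, with $A(x,y)=1$ and $A(y,x)=0$. Written as pairs of values at $x$ and $y$, its fuzzy lower sets are the non-increasing pairs, and its fuzzy upper sets are the non-decreasing pairs. Consider the inhabited fuzzy lower set $\phi=(1,b)$. For each fuzzy upper set $\psi$,
\[\phi\otimes\psi=\psi(x)\vee\big(b\wedge\psi(y)\big)=\big(\psi(x)\vee b\big)\wedge\psi(y).\]
The last expression preserves binary meets in $\psi$, so $\phi$ is flat. But $\phi=(1,0)\vee(b,b)$, and $\phi$ lies below neither $(1,0)$ nor $(b,b)$. So $\phi$ is not irreducible.
\end{proof}

\begin{rem}\label{history}
The preorder in Lemma \ref{net} is the formal ball order \cite{KW2011}, and the lemma is a form of a known criterion; see \cite[Lemma 6.3]{LZ07}, \cite[Lemmas 2.3 and 2.4]{YZ} and \cite{Notes}. The limit formula in Lemma \ref{limit} appears in the proof of \cite[Theorem 3.10]{LZZ}, where it is obtained from Yoneda limits. Step 1 is a standard property of continuous Archimedean t-norms \cite{KMP00}. No novelty is claimed for testing flatness on multiples of $A(x,-)$; compare the metric case in \cite{SV2005}. The ideal $(1,b)$ is a two-point version of the one in \cite[Lemma 3.19]{LZZ}, and a two-point counterexample for ordered fuzzy sets occurs in \cite{LLZ17}. The contribution of this note is the passage from flatness to (D) in Step 2, in one step and for all continuous Archimedean t-norms at once, together with the direct arrangement of the rest.
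\end{rem}

\section{Flat ideals for left continuous t-norms}

Condition (D) also accounts for the results of \cite{LZZ} on left continuous t-norms. The equivalence of (2) and (3) below is \cite[Theorem 3.13]{LZZ}, and the test functions in the proof are taken from there.

\begin{thm}\label{lc} For a fuzzy lower set $\phi$ of a $\CQ$-ordered set $A$, the following conditions are equivalent:
\begin{enumerate}[\rm(1)]\setlength{\itemsep}{-2pt}
\item $\phi$ is inhabited and satisfies {\rm(D)}.
\item $\phi$ is a forward Cauchy ideal.
\item $\phi$ is an irreducible ideal.
\end{enumerate}
Each of them implies that $\phi$ is a flat ideal.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)\Rightarrow(3)$ These are Lemmas \ref{net} and \ref{limit}.

$(3)\Rightarrow(1)$ Let $r<\phi(x)$ and $s<\phi(y)$. By transitivity, $\lam_1=A(x,-)\ra r$ and $\lam_2=A(y,-)\ra s$ are fuzzy lower sets. Since $\lam_1(x)=r$ and $\lam_2(y)=s$, neither of them lies above $\phi$. By irreducibility, there is some $z$ with $\phi(z)>\lam_1(z)\vee\lam_2(z)$. This is the pair of inequalities in (D).

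Finally, assume (1). Let $\psi_1,\psi_2$ be fuzzy upper sets and let $0\leq t<(\phi\otimes\psi_1)\wedge(\phi\otimes\psi_2)$. By left continuity, there are $x,y\in A$, $r<\phi(x)$ and $s<\phi(y)$ with $t<r\w\psi_1(x)$ and $t<s\w\psi_2(y)$. For $z$ as in (D),
\[\phi(z)\w\psi_1(z)\geq\phi(z)\w A(x,z)\w\psi_1(x)\geq r\w\psi_1(x)>t,\]
and likewise $\phi(z)\w\psi_2(z)>t$. Hence $\phi\otimes(\psi_1\wedge\psi_2)>t$. Since $\phi\otimes-$ is monotone, it follows that $\phi$ is flat.
\end{proof}

The argument of Step 2 applies to some discontinuous t-norms as well. Case (1) below is \cite[Corollary 3.22]{LZZ}.

\begin{prop} Flat ideals, forward Cauchy ideals and irreducible ideals coincide in each of the following cases:
\begin{enumerate}[\rm(1)]\setlength{\itemsep}{-2pt}
\item $(p\ra0)\ra0=p$ for all $p$.
\item $\&$ is cancellative, that is, $c\w r<c\w p$ whenever $c>0$ and $r<p$.
\end{enumerate}
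\end{prop}

\begin{proof}
By Theorem \ref{lc}, it suffices to verify (D) for a flat ideal $\phi$. Let $r<p=\phi(x)$ and $s<q=\phi(y)$. There are $c,d\in[0,1]$ with
\[(c\w r)\vee(d\w s)<(c\w p)\wedge(d\w q).\]
In case (1), take $c=r\ra0$ and $d=s\ra0$. The left side is then $0$. The right side is positive, since $c\w p=0$ would give $p\leq c\ra0=r$, and similarly for $d\w q$. In case (2), take $c=q$ and $d=p$.

By flatness and \eqref{eval}, the right side equals $\phi\otimes\big((c\w A(x,-))\wedge(d\w A(y,-))\big)$. So some $z$ satisfies
\[c\w\phi(z)\w A(x,z)>c\w r\quad\text{and}\quad d\w\phi(z)\w A(y,z)>d\w s,\]
and (D) follows by monotonicity.
\end{proof}

\end{document}
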